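\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pca}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\hfib}{\mathsf{hfib}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\hProp}{\mathsf{hProp}}

\title{Cubical Assemblies by Retracts and a Finite\\
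  Counterexample to Propositional Resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Uemura's theorem that cubical assemblies model
  cubical type theory with a univalent and impredicative universe for which
  propositional resizing fails. The model is built from four closure
  properties of injective types, in place of formulas for composition. The
  counterexample comes from a family of assemblies with four elements in all,
  and it is checked on vertices alone.
\end{abstract}

\section{Introduction}

A universe $\UU$ is \emph{impredicative} if it contains $\prod_{x:A}B(x)$ for
every family $B:A\to\UU$, however large $A$ may be. It is \emph{univalent}
\cite{hott} if its paths correspond to equivalences. Uemura \cite{uemura}
proved that the two properties are compatible, by interpreting a variant of
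cubical type theory \cite{cchm} in \emph{cubical assemblies}. He also proved
that this universe does not satisfy \emph{propositional resizing}: some
homotopy proposition is equivalent to no element of $\UU$. We reprove both
statements, as Theorems~\ref{thm:model} and~\ref{thm:resizing}, over any
non-trivial partial combinatory algebra.

The original construction, which is also followed in \cite{swanuemura}, has
several layers. It adapts the axioms of Orton and Pitts \cite{op}, verifies
them for internal presheaves, lifts a universe as in \cite{hs}, and passes to
a universe of fibrations through a right adjoint to $(\II\to-)$ as in
\cite{lops}. Composition for gluing is computed from auxiliary operations.
For the other type formers and for univalence it refers to \cite{op,cchm}.

We work instead with one notion. A type is \emph{injective} if its partial
elements extend, and a family is a \emph{fibration} if the lifts of a path
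through a given point form an injective type. For each type former, including
the universe, an isomorphism or a retraction then reduces fibrancy to
Lemma~\ref{lem:inj}. A single isomorphism shows both that the glue type is a
fibration and that ungluing is an equivalence. This is short enough to be
given in full, and we assume no result about cubical models.

The original counterexample to resizing is an infinite family of assemblies
which is uniform and well-supported and has no section. It is analyzed by
extending the orthogonality of uniform and modest assemblies to internal
presheaves. We need none of these notions. Our family has three fibers, of
sizes one, one and two, and it suffices to follow a tracker on the three
realizers $0$, $1$ and $2$.

The homotopical ideas have earlier sources. Injectivity is the extension
structure of \cite{cchm,op,coquand}. Lifting from an arbitrary point of the
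interval comes from Cartesian cubical type theory \cite{abcfhl,awodey}, and
our treatment of dependent products is a counterpart of Barton's retract
argument \cite{barton}. Exhibiting a glue type as a retract of a mapping path
space is the method of the categorical proofs of the equivalence extension
property \cite{sattler,gss,awodey}; see \cite{kraus} for the relation of that
property to univalence. Realignment is from \cite{op,sattler}, the direct
definition of the universe and the passage from gluing to its fibrancy and
univalence are from \cite{cchm}, and the identity types are Swan's
\cite{swanid}. From \cite{uemura} we keep the cubes, the cofibrations, the
codiscrete presheaves and the idea of playing a shared realizer against
modesty. Restriction to vertices is used there and in \cite{swanneg}. Our
contribution is the reduction of the construction to Lemma~\ref{lem:inj},
together with the finite counterexample and its direct proof.

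Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:model} builds
the model, and Section~\ref{sec:resizing} refutes resizing. Our fibration
structures are presented differently from those of \cite{uemura}.
Appendix~\ref{sec:comparison}, which the rest does not use, shows that the
proof also applies to the model exactly as defined there.

\section{Cubical Assemblies}
\label{sec:setting}

Fix a non-trivial partial combinatory algebra $\pca$, such as the natural
numbers with Kleene application. It contains pairwise distinct numerals, on
which it represents all computable functions \cite{vanoosten}. An
\emph{assembly} is a set $X$ with a non-empty set $E(x)\subseteq\pca$ of
\emph{realizers} for each $x\in X$. A function is \emph{tracked} if some
element of $\pca$ sends realizers of arguments to realizers of values. An
assembly is \emph{modest} if no two of its elements share a realizer. It is a
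\emph{PER} if its elements are pairwise disjoint subsets of $\pca$, each
realized by its own members. A modest assembly is isomorphic to a PER by
$x\mapsto E(x)$, and the identity tracks both directions.

Let $\square$ be the category whose objects are the natural numbers and whose
morphisms $m\to n$ are the monotone maps $\{0,1\}^m\to\{0,1\}^n$. Products are
given by addition, and $0$ is terminal. Morphisms are finite tables, which we
code by numerals.

A \emph{cubical assembly} $\Gamma$ consists of assemblies $\Gamma(n)$ and
functorial restrictions $\gamma\mapsto\gamma\sigma$. A \emph{type}
$\Gamma\vdash A$ consists of assemblies $A(n,\gamma)$ for
$\gamma\in\Gamma(n)$ and functorial restrictions
$A(n,\gamma)\to A(m,\gamma\sigma)$. A \emph{term} is a natural family
$a(n,\gamma)\in A(n,\gamma)$, and a morphism of cubical assemblies is a
natural transformation. In each case one tracker must work for all indices,
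given their codes and realizers.

This is the usual presheaf model \cite{hofmann} formed in assemblies
\cite{jacobs}. It interprets extensional type theory with $\Pi$, $\Sigma$,
equality, unit and finite coproducts, which we call the \emph{ambient theory}.
All these type formers except $\Pi$ are computed levelwise. An element of
$(\prod_AB)(n,\gamma)$ is a tracked natural family
$f(\sigma,a)\in B(m,\gamma\sigma,a)$, indexed by $\sigma:m\to n$ and
$a\in A(m,\gamma\sigma)$, and its realizers are its trackers. The sign $=$
always denotes strict equality.

\subsection{The Interval and Cofibrations}

Write $\yo n$ for the representable $\square(-,n)$. The \emph{interval}
$\II:=\yo 1$ has distinct end-points $0,1$ and connections $\sqcap,\sqcup$.
Since $\yo n\times\II\cong\yo(n+1)$, we may take
\begin{equation}\label{eq:paths}
  \Gamma^{\II}(n)=\Gamma(n+1).
\end{equation}
In particular every path in a constant presheaf, such as $1+1$, is constant.

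Let $\Cof(n)$ be the assembly of \emph{decidable sieves} on $n$. These are the
tracked Boolean functions $\varphi$ on the morphisms into $n$ such that
$\varphi(\sigma)\le\varphi(\sigma\tau)$, realized by their trackers.
Restriction is by precomposition. A \emph{cofibration} $\varphi:\Cof$ is
regarded as the type that is a singleton where $\varphi(\id)=1$ and is empty
elsewhere.

\begin{lemma}\label{lem:cof}
  Logically equivalent cofibrations are equal. Cofibrations include $\bot$,
  $\top$ and $i=j$ for $i,j:\II$, and are closed under $\vee$, dependent
  conjunction $\sum_{v:\varphi}\psi(v)$ and $\forall_{i:\II}$. Terms given
  under $\varphi$ and under $\psi$ that agree under $\varphi\wedge\psi$
  amalgamate uniquely to a \emph{system} $[\varphi\mapsto u,\psi\mapsto v]$
  under $\varphi\vee\psi$, and so do types.
\end{lemma}

\begin{proof}
  A sieve is determined by the morphisms along which it holds. Equality in
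  $\square$ is decidable, and disjunction and dependent conjunction are
  computed for each morphism separately. For $\varphi\in\Cof(n+1)$ put
  $(\forall\varphi)(\sigma):=\varphi(\sigma\times\id_1)$. This is the universal
  quantifier because every pair $(\sigma\tau,i)$ factors through
  $\sigma\times\id_1$. To form a system, decide at each $(n,\gamma)$ whether
  $\varphi$ holds.
\end{proof}

\subsection{Modest Types}

A type $A$ is \emph{modest} if every $A(n,\gamma)$ is modest, and \emph{small}
if every $A(n,\gamma)$ is a PER. Applying $x\mapsto E(x)$ levelwise gives each
modest type an isomorphic \emph{small copy}, and this commutes with
substitution.

\begin{lemma}\label{lem:modest}
  If $B$ is modest, then so is $\prod_AB$ for any type $A$. Modest types are
  closed under $\Sigma$ and $+$, and include $\Cof$ and all types with at most
  one element at each $(n,\gamma)$.
\end{lemma}

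\begin{proof}
  Two families with a common tracker have, at each argument, values with a
  common realizer. This settles $\prod_AB$ and $\Cof$. The rest is immediate.
\end{proof}

\section{Modeling Cubical Type Theory}
\label{sec:model}

The theory to be modeled is that of \cite[Section~3]{uemura}. It has an
interval with connections, a face lattice, systems, composition from $0$ to
$1$ and from $1$ to $0$, and gluing, together with $\Pi$, $\Sigma$, unit,
finite coproducts, path types and identity types. Contexts will be cubical
assemblies, types will be fibrations, and terms will be those of the ambient
theory. The face lattice is $\Cof$. Each construction below is either written
in the ambient theory or made separately at each $(n,\gamma)$, and so commutes
with substitution.

\subsection{Injective Types}

For $\varphi:\Cof$ and a \emph{partial element} $u:\varphi\to X$, put
\[
  X[\varphi\mapsto u]:=\{x:X\mid\forall_{v:\varphi}\,x=uv\},
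  \qquad
  \Inj(X):=\prod_{\varphi:\Cof}\ \prod_{u:\varphi\to X}X[\varphi\mapsto u].
\]
We say that $X$ is \emph{injective} when we have constructed a term of
$\Inj(X)$. Such a type has a \emph{chosen element}, obtained by taking
$\varphi=\bot$. We also put
\[
  \Path(X,a,b):=\prod_{i:\II}X[i=0\mapsto a,\ i=1\mapsto b],
  \qquad
  \isContr(X):=\sum_{c:X}\prod_{x:X}\Path(X,c,x),
\]
and treat paths as functions $\II\to X$. Retracts are always strict.

\begin{lemma}\label{lem:inj}
  Injective types are closed under
  \textup{(a)} retracts,
  \textup{(b)} products indexed by arbitrary types,
  \textup{(c)} dependent sums, and
  \textup{(d)} the operation $X\mapsto X[\psi\mapsto v]$.
  Hence, if $X$ is injective, so are $\Path(X,a,b)$, $\isContr(X)$ and
  $\Inj(X)$. In particular $X$ is contractible.
\end{lemma}

\begin{proof}
  Let $u$ be a partial element defined on $\varphi$. For (a), include it in the
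  larger type, extend and retract. For (b), extend pointwise. For (c), extend
  the first component to some $x$; under $\varphi$ the second component lies in
  the fiber over $x$, and we extend it there. For (d), extend
  $[\varphi\mapsto u,\psi\mapsto v]$ in $X$. The three types listed are built
  from $X$ by (b), (c) and (d).
\end{proof}

\subsection{Fibrations}

\begin{definition}
  For $\Gamma\vdash A$, $p:\II\to\Gamma$, $r:\II$ and $a:A(pr)$, put
  \[
    \Lift_A(p,r,a):=\Bigl\{s:\prod_{i:\II}A(pi)\Bigm|sr=a\Bigr\},
    \qquad
    \Fill_A(p):=\prod_{r:\II}\ \prod_{a:A(pr)}\Inj(\Lift_A(p,r,a)).
  \]
  A \emph{fibration} is a type $A$ together with a term
  $p:\Gamma^{\II}\vdash\alpha(p):\Fill_A(p)$. Substitution along
  $f:\Delta\to\Gamma$ sends $\alpha$ to $p\mapsto\alpha(f\circ p)$.
\end{definition}

\emph{Composition} from an end-point $e$ to the opposite end-point $\bar e$ is
defined by extending a partial element of $\Lift_A(p,e,a)$ and evaluating at
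$\bar e$. Systems of fibrations exist, because by \eqref{eq:paths} each
element of $(\Gamma.(\varphi\vee\psi))^{\II}$ lies in
$(\Gamma.\varphi)^{\II}$ or in $(\Gamma.\psi)^{\II}$. Taking $p$ constant, we
see that for a fibration $A$ the type
\[
  \Sing_A(a):=\{s:\II\to A\mid s0=a\}
\]
is injective.

\begin{lemma}\label{lem:fib}
  Injective types and retracts of fibrations are fibrations. A contractible
  fibration is injective.
\end{lemma}

\begin{proof}
  The first claim follows from
  \begin{equation}\label{eq:lift}
    \Lift_A(p,r,a)\cong\prod_{i:\II}A(pi)[i=r\mapsto a].
  \end{equation}
  A retraction of types induces retractions of their types of lifts. If
  $(c,h):\isContr(A)$, then $h$ and evaluation at $1$ make $A$ a retract of
  $\Sing_A(c)$.
\end{proof}

\begin{proposition}\label{prop:formers}
  Fibrations are closed under unit, finite coproducts, $\Sigma$, $\Path$ and
  $\Pi$.
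\end{proposition}

\begin{proof}
  The unit type is injective, and for the empty type there is nothing to check.
  For a lift $s$ of $p$, write $(p,s)$ for the resulting path in $\Gamma.A$.
  We have
  \begin{align*}
    \Lift_{A+B}(p,r,\mathsf{inl}\,a)&\cong\Lift_A(p,r,a),\\
    \Lift_{\sum_AB}(p,r,(a,b))&\cong\sum_{s:\Lift_A(p,r,a)}\Lift_B((p,s),r,b),\\
    \Lift_{\Path(A,a_0,a_1)}(p,r,q)&\cong
      \prod_{j:\II}\Lift_A(p,r,qj)[j=0\mapsto a_0\circ p,\ j=1\mapsto a_1\circ p].
  \end{align*}
  The first isomorphism, and its analogue for $\mathsf{inr}$, hold because
  paths in $1+1$ are constant. For products, let $s_{j,a}$ be the chosen
  element of $\Lift_A(p,j,a)$. Then $\Lift_{\prod_AB}(p,r,f)$ is a retract of
  \[
    \prod_{j:\II}\ \prod_{a:A(pj)}\Lift_B\bigl((p,s_{j,a}),\,r,\,f(s_{j,a}r)\bigr)
  \]
  by $g\mapsto\lambda j\,a\,i.\,g\,i\,(s_{j,a}i)$ and
  $h\mapsto\lambda j\,a.\,h\,j\,a\,j$. Indeed, the equation $s_{j,a}j=a$ shows
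  that the second map is well typed, that its result equals $f$ at $j=r$, and
  that the composite is the identity. In every case Lemma~\ref{lem:inj}
  applies.
\end{proof}

\subsection{Identity Types}

For a fibration $A$ define
\[
  K(s):=\{\psi:\Cof\mid\psi\to\forall_{i:\II}\,si=s0\},
  \qquad
  \Id(A,a,b):=\sum_{s:\Path(A,a,b)}K(s),
\]
and $\refl_a:=(\lambda i.a,\top)$.

\begin{proposition}\label{prop:id}
  $\Id(A,a,b)$ is a fibration, and it has Martin-L\"of's eliminator with the
  strict computation rule.
\end{proposition}

\begin{proof}
  The type $K(s)$ is injective, since a partial element $\psi$ on $\varphi$ is
  extended by $\sum_{v:\varphi}\psi(v)$. Hence $\Id(A,a,b)$ is a fibration, and
  $Z:=\sum_{b:A}\Id(A,a,b)\cong\sum_{s:\Sing_A(a)}K(s)$ is injective.

  Put $z_0:=(a,\refl_a)$. Let $C$ be a fibration over $Z$, let $d:C(z_0)$, and
  let $z=(b,s,\psi):Z$; we suppress the parameters. Under $\psi$ we have
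  $z=z_0$. So we can take the chosen elements
  \[
    q:\Path(Z,z_0,z)[\psi\mapsto\lambda i.z_0],
    \qquad
    t:\Lift_C(q,0,d)[\psi\mapsto\lambda i.d].
  \]
  The eliminator returns $t1:C(z)$. If $z=z_0$, then $\psi=\top$ and $t1=d$.
\end{proof}

As $K(s)$ is contractible, the projection from $\Id$ to $\Path$ is a homotopy
equivalence, with section $s\mapsto(s,\bot)$. Path types therefore inherit the
eliminator, with a computation rule that holds up to a path.

\subsection{Gluing}

For a map $f:A\to B$ of types put
\[
  \hfib_f(b):=\sum_{a:A}\Path(B,b,fa),
  \qquad
  \isEquiv(f):=\prod_{b:B}\isContr(\hfib_f(b)),
\]
and $A\simeq B:=\sum_{f:A\to B}\isEquiv(f)$. These are fibrations when $A$ and
$B$ are. The identity of a fibration $B$ is an equivalence $\id_B:B\simeq B$,
because its homotopy fibers are isomorphic to the types $\Sing_B(b)$.

\begin{lemma}[Realignment]\label{lem:realign}
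  Let $\Gamma\vdash\varphi:\Cof$, let $\Gamma\vdash G$ and
  $\Gamma.\varphi\vdash A$ be fibrations, and let $\theta:A\cong G$ be an
  isomorphism of their underlying types over $\Gamma.\varphi$. There are a
  fibration $\Gamma\vdash\bar A$ and an isomorphism $\bar\theta:\bar A\cong G$
  that restrict under $\varphi$ to $A$, with its fibration structure, and to
  $\theta$. If $A$ and $G$ are small, so is $\bar A$.
\end{lemma}

\begin{proof}
  At $(n,\gamma)$, let $(\bar A,\bar\theta)$ be $(A,\theta)$ if $\varphi$ holds
  and $(G,\id)$ otherwise. This case distinction is decidable, so $\bar\theta$
  and its inverse are tracked. Transport the restriction maps of $G$ along
  $\bar\theta$. Under $\varphi$ they are those of $A$, by naturality of
  $\theta$.

  Since $\bar A\cong G$, the types of lifts for $\bar A$ are injective. By
  Lemma~\ref{lem:inj}, $\Fill_{\bar A}(p)$ is then injective as well. The
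  fibration structure of $A$ is a partial element of $\Fill_{\bar A}(p)$,
  defined on the cofibration $\forall_{i:\II}\,\varphi(pi)$. Extend it.
\end{proof}

\begin{proposition}[Gluing]\label{prop:glue}
  Let $\Gamma\vdash\varphi:\Cof$, let $\Gamma\vdash B$ and
  $\Gamma.\varphi\vdash A$ be fibrations, and let
  $\Gamma.\varphi\vdash(f,w):A\simeq B$. Then $A$ and $(f,w)$ extend to a
  fibration $\Gamma\vdash\bar A$ and a term
  $\Gamma\vdash(\bar f,\bar w):\bar A\simeq B$. If $A$ and $B$ are small,
  $\bar A$ can be taken small.
\end{proposition}

\begin{proof}
  Let $G:=\sum_{b:B}\prod_{v:\varphi}\{a:A\mid fa=b\}$, with projection
  $g:G\to B$. Under $\varphi$, the map $\theta a:=(fa,\lambda v.a)$ is an
  isomorphism $A\cong G$ with $g\theta=f$.

  An element of $\hfib_g(b)$ amounts to a path $s:\Sing_B(b)$ and, under
  $\varphi$, an element $a:A$ with $fa=s1$. The pair $(a,s)$ is then a partial
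  element of $\hfib_f(b)$. Listing this partial element first gives
  \[
    \hfib_g(b)\;\cong\sum_{x:\prod_{v:\varphi}\hfib_f(b)}
      \Sing_B(b)[\varphi\mapsto\lambda v.\,\mathsf{pr}_2(xv)].
  \]
  Under $\varphi$ the type $\hfib_f(b)$ is a contractible fibration, hence
  injective. So $\hfib_g(b)$ is injective by Lemma~\ref{lem:inj}. It follows
  that $\sum_{b:B}\hfib_g(b)$ is a fibration. So is $G$, which is a retract of
  it by $y\mapsto(gy,y,\lambda i.gy)$.

  If $A$ and $B$ are small, then $G$ is modest and we replace it by its small
  copy. Now apply Lemma~\ref{lem:realign} and put $\bar f:=g\bar\theta$. The
  homotopy fibers of $\bar f$ are injective, hence so is $\isEquiv(\bar f)$, and
  we extend $w$ to $\bar w$.
\end{proof}

The glue type is $\bar A$, with $\mathsf{unglue}:=\bar f$ and
$\mathsf{glue}(a,b):=\bar\theta^{-1}(b,a)$. Its equations hold because
$\bar\theta$ is an isomorphism that extends $\theta$.

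\subsection{The Universe}

Let $\UU(n)$ be the set of small fibrations over $\yo n$. A realizer of one is
a pair of trackers, one for its restriction maps and one for its fibration
structure. Substitution along $\yo\sigma$ acts on these trackers by
precomposition, and makes $\UU$ a cubical assembly.

\begin{lemma}\label{lem:classify}
  Small fibrations over $\Gamma$ are in bijection with morphisms
  $\Gamma\to\UU$, naturally in $\Gamma$.
\end{lemma}

\begin{proof}
  Send $(A,\alpha)$ to $\gamma\mapsto(A\gamma,\alpha\gamma)$, where
  $\gamma\in\Gamma(n)$ is viewed as a morphism $\yo n\to\Gamma$. Conversely,
  let $\gamma\mapsto(A_\gamma,\alpha_\gamma)$ be a morphism $\Gamma\to\UU$. For
  $\sigma:m\to n$ and $q\in(\yo n)^{\II}(m)=\square(m+1,n)$, its naturality
  gives
  \[
    A_\gamma(m,\sigma)=A_{\gamma\sigma}(m,\id_m),
    \qquad
    \alpha_\gamma(m,q)=\alpha_{\gamma q}(m,\id_{m+1}).
  \]
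  The only possible preimage is $A(n,\gamma):=A_\gamma(n,\id_n)$, with the
  restriction maps of $A_\gamma$, and $\alpha(n,p):=\alpha_p(n,\id_{n+1})$ for
  $p\in\Gamma^{\II}(n)=\Gamma(n+1)$. By the displayed equations, this pair
  restricts to $(A_\gamma,\alpha_\gamma)$ along every $\gamma$. Each instance
  of functoriality for $A$, or of naturality for $\alpha$, is therefore an
  instance of the same law for a single $A_\gamma$ or $\alpha_p$. Both
  translations only precompose or evaluate trackers, so their results are
  tracked.
\end{proof}

The identity of $\UU$ corresponds to a small fibration over $\UU$, which
decodes terms $X:\UU$ into types. We leave the decoding implicit. As in
\cite{uemura}, closure of $\UU$ under a type former means that there is an
operation on codes whose decoding is isomorphic to the type formed.

\begin{theorem}\label{thm:model}
  Cubical assemblies and their fibrations form a model of cubical type theory.
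  In it $\UU$ is a fibrant and univalent universe, closed under unit, finite
  coproducts, $\Sigma$, $\Path$, $\Id$, gluing, and dependent products along
  arbitrary fibrations.
\end{theorem}

\begin{proof}
  The operations of the theory have been constructed above. By
  Lemma~\ref{lem:modest} the listed type formers preserve modesty, whatever
  the domain of a product may be, and the small copy of a modest fibration has
  a code by Lemma~\ref{lem:classify}. For gluing, the small fibration of
  Proposition~\ref{prop:glue} has a code. Since Lemma~\ref{lem:classify} is a
  bijection, that code is equal under $\varphi$ to the given code of $A$.

  Apply this in the context $B:\UU$, $\varphi:\Cof$, $u:\varphi\to T(B)$, where
  \[
    T(B):=\sum_{X:\UU}X\simeq B.
  \]
  We obtain an extension of $u$. Thus $T(B)$ is injective.

  To see that $\UU$ is fibrant, we show that
  $L:=\{X:\II\to\UU\mid Xr=B\}$ is injective for $r:\II$ and $B:\UU$. The type
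  of equivalences is a fibration over the context $\UU\times\UU$. So for
  $X:L$ the path $i\mapsto(Xi,B)$ has a chosen lift
  $w_X:\prod_{i:\II}Xi\simeq B$ with $w_Xr=\id_B$. The map
  $X\mapsto\lambda i.(Xi,w_Xi)$ and the first projection make $L$ a retract of
  the injective type
  \[
    \prod_{i:\II}T(B)[i=r\mapsto(B,\id_B)].
  \]

  Finally $T(B)$, being injective, is contractible for every $B:\UU$. This is
  the univalence axiom in one of its standard equivalent forms
  \cite[Section~5.8]{hott}.
\end{proof}

\section{A Finite Counterexample to Propositional Resizing}
\label{sec:resizing}

\subsection{Propositional Resizing}

A fibration $A$ is a \emph{homotopy proposition} if
$\prod_{x,y:A}\Path(A,x,y)$ has a term. Let $\hProp$ be the type of elements
of $\UU$ equipped with such a term, and put
\[
  A^*:=\prod_{X:\hProp}(A\to X)\to X,
  \qquad
  \eta_A:=\lambda a\,X\,h.\,ha:A\to A^*.
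\]
The resizing axiom of \cite[Section~5.1]{uemura} says that $\eta_A$ is an
equivalence for every homotopy proposition $\Gamma\vdash A$. By
Lemma~\ref{lem:modest} the type $A^*$ is modest. It is therefore enough to
find a homotopy proposition $P$ that has no maps $P\to X\to P$ with $X$ modest.

\subsection{The Counterexample}

Let $D$ be the assembly of the three non-empty subsets of a two-element set
$\{a,b\}$, each with the single realizer $0$. Define a family of assemblies
over $D$ by $M(S):=S$, with the following realizers.
\[
  \begin{array}{c|ccc}
    S    & \{a\} & \{b\} & \{a,b\}\\ \hline
    E(a) & \{0\} &       & \{0,2\}\\
    E(b) &       & \{1\} & \{1,2\}
  \end{array}
\]

\begin{lemma}\label{lem:finite}
  If $N$ is a family of modest assemblies over $D$, there are no tracked maps
  $M\to N\to M$ over $D$.
\end{lemma}

\begin{proof}
  Let $h$ be the composite of two such maps. The points of $D$ have the same
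  realizer, so a single $t\in\pca$ tracks $h$ on all three fibers. The fiber
  over $\{a\}$ forces $t0=0$, and the fiber over $\{b\}$ forces $t1=1$. Over
  $\{a,b\}$ the two elements share the realizer $2$, so they have the same
  image in $N$. Hence $h(a)=h(b)$, and this element is realized by both $t0=0$
  and $t1=1$. There is no such element.
\end{proof}

Regard $D$ as a constant cubical assembly. Let $D\vdash P$ be the
\emph{codiscrete} type on $M$, that is, $P(n,S):=M(S)^{\square(0,n)}$ with
restriction by precomposition. An $n$-cube of $P$ is a labeling of the
vertices of the $n$-cube by elements of $M(S)$. We identify $P(0,S)$ with
$M(S)$.

\begin{lemma}\label{lem:codiscrete}
  $P$ is a fibration and a homotopy proposition.
\end{lemma}

\begin{proof}
  We show that $P$ is injective in the context $S:D,\ x:P$. At level $n$, a
  partial element on $\varphi\in\Cof(n)$ is a natural family
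  $u(\sigma)\in P(m,S)$ indexed by the $\sigma:m\to n$ with
  $\varphi(\sigma)=1$. Label a vertex $v:0\to n$ by $u(v)$ if $\varphi(v)=1$,
  and by $x(v)$ otherwise. This labeling is tracked and natural in $n$, and it
  equals $u(\id)$ when $\varphi$ holds.

  By Lemma~\ref{lem:inj}, $\Path(P,x,y)$ has an element for all $x,y:P$.
  Moreover every path $p$ in $D$ is constant. So an element of $P(pr)$ makes
  each $P(pi)$ injective, and \eqref{eq:lift} shows that $P$ is a fibration.
\end{proof}

\begin{theorem}\label{thm:resizing}
  The homotopy proposition $D\vdash P$ is not logically equivalent to any
  modest type. In particular $\eta_P$ is not an equivalence, and propositional
  resizing fails for $\UU$.
\end{theorem}

\begin{proof}
  At level $0$, maps $P\to X\to P$ over $D$ give tracked maps
  $M\to X(0,-)\to M$. If $X$ is modest, this contradicts
  Lemma~\ref{lem:finite}. For the last assertion take $X=P^*$.
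\end{proof}

The context $D$ is itself a closed fibration, since its types of lifts are
singletons. So the counterexample does not rely on a non-fibrant context.

\section{Conclusion}

Realizability enters the argument in two places. Modest types are closed under
arbitrary products, which gives impredicativity. They also identify elements
that share a realizer, which refutes resizing. The homotopical part comes down
to Lemma~\ref{lem:inj}.

The proof is shorter partly because it uses the cofibrations $i=j$. These are
present in the cubical assemblies of \cite{uemura}, but they are not among the
Orton--Pitts axioms, and we do not reprove the axiomatic results through which
that paper proceeds. Nor do we address its question about resizing between
predicative universes.

\appendix
\section{Comparison with Composition Structures}
\label{sec:comparison}

In \cite{uemura} a type of the model carries a \emph{composition structure}.
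This is a term $\kappa$ that assigns an element of
$A(p\bar e)[\varphi\mapsto u\bar e]$ to a path $p$, an end-point $e$, an
element $a:A(pe)$ and a partial element $u$ of $\Lift_A(p,e,a)$ on $\varphi$.
We omit the proof of $\varphi$ from the notation. Every fibration has such a
structure. The converse is known in the presence of connections (see
\cite{abcfhl,barton}), and we recall the argument.

Write $\sqcap_0:=\sqcap$ and $\sqcap_1:=\sqcup$. The term
\[
  F_\kappa(p,e,a,u):=\lambda j.\,\kappa\bigl(\lambda i.\,p(i\sqcap_e j),\,e,\,a,\,
    [\varphi\mapsto\lambda i.\,u(i\sqcap_e j),\ j=e\mapsto\lambda i.a]\bigr)
\]
extends $u$ in $\Lift_A(p,e,a)$, and its value at $\bar e$ is
$\kappa(p,e,a,u)$. Now let $r:\II$ be arbitrary and let $u$ be a partial
element of $\Lift_A(p,r,a)$. Put $p_j:=\lambda i.\,p(i\sqcap j)$ and
$u_j:=\lambda i.\,u(i\sqcap j)$. Extend $u_r$ to $t:\Lift_A(p_r,1,a)$. For
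each $j$, extend $[\varphi\mapsto u_j,\ j=r\mapsto t]$ to
$t_j:\Lift_A(p_j,0,t0)$. Then $\lambda j.\,t_j1$ extends $u$ in
$\Lift_A(p,r,a)$.

So the same types carry the two kinds of structure, and both translations
commute with substitution. Structures are compared for equality only in
systems of types and in Lemmas~\ref{lem:realign} and~\ref{lem:classify}.
Systems and Lemma~\ref{lem:classify} use only that a structure is a term over
$\Gamma^{\II}$ compatible with substitution. They hold unchanged, and the
resulting universe has the universal property of the universe $\UU^F$ of
\cite{uemura}. In Lemma~\ref{lem:realign}, let $\kappa$ be the composition
structure of $A$. Given a partial element $u$ of $\Lift_{\bar A}(p,e,a)$ on
$\psi$, extend
\[
  [\psi\mapsto u,\ \forall_{i:\II}\,\varphi(pi)\mapsto F_\kappa(p,e,a,u)]
\]
in that injective type and evaluate at $\bar e$. This defines a composition
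structure on $\bar A$ that restricts to $\kappa$. Hence
Theorems~\ref{thm:model} and~\ref{thm:resizing} hold, with the same proofs,
for the cubical assembly model of \cite{uemura}.

\end{document}
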